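# Linear algebra is complete for intuitionistic multiplicative exponential linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an equation between proofs of intuitionistic multiplicative exponential linear logic, with units, holds in all linear categories if and only if it holds in vector spaces over a field of characteristic zero. This is true for every choice of exponential. It is also true for the representations of any cocommutative Hopf algebra, and for differential linear logic with promotion and biproducts. The theorem fails in every positive characteristic. Without the differential structure, it also fails as soon as any one additive connective is added.

## 1. Introduction

Following Blute and Scott, Lemay [13] showed that modules over a cocommutative Hopf algebra form a model of intuitionistic multiplicative exponential linear logic. So, more generally, do the algebras of his *MELL lifting monads*. He also lifted differential structure. These are soundness theorems. We settle the converse question: does every equation between proofs that holds in these models follow from the axioms?

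A *linear category* is a symmetric monoidal closed category $(\otimes,I,\multimap)$ with a monoidal coalgebra modality, or *exponential*, $(!,\delta,\varepsilon,\Delta,e,m,m_I)$. A *differential linear category* is moreover enriched in commutative monoids, compatibly with $\otimes$, and has a deriving transformation $d:{!A}\otimes A\to{!A}$ [4, 13].

*Types* are built from atoms by $I,\otimes,\multimap,!$. *Formal morphisms* are built from identities, structure maps and arbitrary *generators* $f:A\to B$ by composition, $\otimes$, currying and $!$. In the differential case finite sums are also allowed. Two formal morphisms are equal in the free category exactly when they agree in every model under every interpretation. A model is *complete* if generator-free formal morphisms that agree in it, under all interpretations of the atoms, are equal in the free category.

### Previous results

- Friedman [9] proved that sets and functions are complete for the simply typed λ-calculus.
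- Soloviev [16] proved Mac Lane's conjecture that vector spaces over any field are complete for symmetric monoidal closed categories. Hasegawa, Hofmann and Plotkin [10] proved an analogue for traced categories in characteristic zero. Neither theorem treats exponentials.
- De Carvalho [6] proved that the relational model is injective on classical MELL proof-nets without jumps. This is a different equality, and the relational model is not complete for linear categories. Writing $X^*=X\multimap I$, it identifies the canonical composite $X^{***}\to X^*\to X^{***}$ with the identity. So does every model in which $I$ is dualizing.
- In vector-space models, Blute and Scott [5] proved a fullness theorem for multiplicative linear logic with MIX. Clift and Murfet [8] proved linear independence results for denotations of integers and binary integers.
- Equality in the free linear category is decidable by syntactic methods [1]; see also [15].

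To my knowledge, completeness of vector spaces was not known for linear categories or for differential linear categories.

### New results

Let $\mathcal C$ be a nonzero linear category with countable coproducts, whose hom-sets are $\mathbb Q$-vector spaces with $\circ$ and $\otimes$ bilinear. For a countable set $J$, write $I^{(J)}$ for the coproduct of copies of $I$, and $I^J=I^{(J)}\multimap I$ for their product. A *point* is a morphism with domain $I$. Elements of $\mathbb Q^{(J)}$ and $\mathbb Q^J$ give points of $I^{(J)}$ and $I^J$, injectively. Call $\mathcal C$ **rich** if it satisfies:

> **(E)** For every countable linearly independent family $(a_b)_{b\in\mathcal B}$ in $\mathbb Q^{\mathbb N}$, some morphism $I^{\mathbb N}\to I^{(\mathcal B)}$ sends each $a_b$ to $b$.

This condition does not mention the exponential. It holds in $\mathrm{Vect}_k$ when $\operatorname{char}k=0$, because the $a_b$ remain independent over $k$ and extend to a basis. It therefore holds in modules over a cocommutative Hopf $k$-algebra, using trivial modules. It also holds in super vector spaces and chain complexes over $k$, using objects concentrated in degree zero.

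Call an object **large** if it has $I^{(\mathbb N)}$ as a retract. In $\mathrm{Vect}_k$ this means infinite-dimensional.

**Theorem A.** *Let $\mathcal C$ be rich, and interpret each atom by a fixed large object.*

1. *If two formal morphisms agree in $\mathcal C$ for every interpretation of the generators, they are equal in the free linear category.*
2. *If $\mathcal C$ has a deriving transformation, the same holds for the free differential linear category, with or without finite biproducts.*
3. *Let $\varphi_1,\dots,\varphi_l$ be distinct parallel morphisms of the free linear category, and let $\kappa_i\in\operatorname{End}(I)$. If $\sum\kappa_i[\![\varphi_i]\!]=0$ for every interpretation of the generators, then every $\kappa_i$ is zero.*

In particular, when there are no generators, a single interpretation functor is faithful.

**Theorem B.** *Let $H$ be a cocommutative Hopf algebra over a field $k$, possibly $H=k$, and give $\mathrm{Mod}(H)$ any exponential. This linear category is complete if and only if $\operatorname{char}k=0$. The same is true of the Eilenberg–Moore category of any MELL lifting monad on it.*

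**Theorem C.** *No linear category with finite biproducts is complete for the theory of linear categories extended by any one of the following: binary products, binary coproducts, a terminal object, an initial object.*

**Corollary D.** *Equality in the free differential linear category is decidable. An equation in the language of linear categories that holds in all differential linear categories, or in all Lafont categories, holds in all linear categories.*

### Method

We put proofs in normal form (§2). We then replace each elimination of $I$, $\otimes$ or $!$ by a generic finite sum (§3), and show that this loses no information (§4). Finally we read the resulting expression off the denotation (§5).

The reducibility argument follows Tait [17]. The read-back is a form of normalization by evaluation [3], which is close to Friedman's argument. Generic scalars play a role similar to the one in [10]. Beyond these ideas, two devices are needed. The components of a generic sum are named after the term being eliminated, which records the scope of binders. The generic scalars are rapidly growing integers, which lets condition (E) recover a λ-abstraction from countably many of its values.

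## 2. Normal forms

We treat the *plain* and *differential* cases together. Biproducts are added in §6. We may assume that there are finitely many atoms and generators.

### Terms

We use the Barber–Plotkin calculus [1] as notation for morphisms:

$$t::=x\mid f\mid\lambda x.t\mid t\,u\mid *\mid t\otimes u\mid{!t}\mid\mathsf{let}\ p=t\ \mathsf{in}\ u\mid\varphi(t),\qquad p::=*\mid x\otimes y\mid{!x}.$$

A generator $f:A\to B$ is a constant of type $A\multimap B$. The term $\varphi(t)$ denotes postcomposition with a formal morphism. In the differential case we allow finite sums of terms in the same context; an empty sum is annotated with its linear variables.

A term of type $C$ with unrestricted variables $x_i:A_i$ and linear variables $y_j:B_j$ denotes a morphism $\bigotimes_i{!A_i}\otimes\bigotimes_jB_j\to C$. The pattern $!x$ binds an unrestricted variable, and the other binders bind linear variables. In $!t$, the term $t$ has no free linear variables.

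Write $t\equiv u$ for equality in all models. Besides the β-laws, we use the following standard sound laws. In (L2), $K$ is a context whose hole lies neither under $!$ nor in a summand, and no variable is captured or freed.

- **(L1)** $t\equiv\lambda x.t\,x$ and $t\equiv\mathsf{let}\ p=t\ \mathsf{in}\ p$.
- **(L2)** $K[\mathsf{let}\ p=t\ \mathsf{in}\ u]\equiv\mathsf{let}\ p=t\ \mathsf{in}\ K[u]$ and $K[\sum t_i]\equiv\sum K[t_i]$.
- **(L3)** $\varepsilon(!t)\equiv t$, $\ \delta(!t)\equiv{!!t}$, $\ e(!t)\equiv *$, $\ \Delta(!t)\equiv{!t}\otimes{!t}$, $\ m({!t}\otimes{!u})\equiv{!(t\otimes u)}$, $\ m_I(*)\equiv{!*}$, and $(!\varphi)(!t)\equiv{!(\varphi(t))}$.

The laws (L3) hold because $!t$ denotes a morphism of $!$-coalgebras.

Write $d(w,a)$ for $d(w\otimes a)$, and use Sweedler notation $\Delta(w)=w'\otimes w''$. A deriving transformation satisfies:

- **(D0)** $(!\varphi)(d(w,a))\equiv d((!\varphi)(w),\varphi(a))$.
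- **(D1)** $e(d(w,a))\equiv0$.
- **(D2)** $\varepsilon(d(w,a))\equiv\mathsf{let}\ *=e(w)\ \mathsf{in}\ a$.
- **(D3)** $\Delta(d(w,a))\equiv d(w',a)\otimes w''+w'\otimes d(w'',a)$.
- **(D4)** $\delta(d(w,a))\equiv d(\delta(w'),d(w'',a))$.
- **(D5)** $d(d(w,a),b)\equiv d(d(w,b),a)$.
- **(D6)** $m(u\otimes d(w,a))\equiv d(m(u'\otimes w),\varepsilon(u'')\otimes a)$.

Here (D0)–(D5) are the definition. The monoidal rule (D6) holds in every differential linear category [4]; see also [13, §7]. We abbreviate

$$[a_1,\dots,a_r\mid a]=d(\cdots d(!a,a_1)\cdots,a_r).$$

For $r=0$ this is $!a$.

### Normal terms

Define:

$$\begin{array}{ll}
\text{neutral terms}& n::=x\mid f\mid n\,v\\
\text{values}& v::=n\ (\text{of atomic type})\ \mid\ *\ \mid\ v\otimes v'\ \mid\ \lambda x.s\ \mid\ [v_1,\dots,v_r\mid T]\\
\text{simple terms}& s::=\mathsf{let}\ p_1=n_1\ \mathsf{in}\cdots\mathsf{let}\ p_q=n_q\ \mathsf{in}\ v\qquad(q\ge0)\\
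\text{normal terms}& T::=s_1+\dots+s_l\qquad(l\ge0).
\end{array}$$

In the plain case $r=0$ and $l=1$. We impose one condition, which says that lets have been moved out of abstractions as far as possible.

> **(H)** In $\lambda x.s$, each $n_a$ in the initial list of lets of $s$ contains, free, either $x$ or a variable bound by one of $p_1,\dots,p_{a-1}$.

Let $\sim$ be the congruence generated by:

- renaming bound variables;
- permuting summands;
- permuting $v_1,\dots,v_r$ in a bracket;
- exchanging adjacent lets when the second uses no variable bound by the first.

It preserves free variables, and $T\sim T'$ implies $T\equiv T'$.

**Proposition 1.** *For every formal morphism $\varphi$, the term $\varphi(x)$ is $\equiv$ to a normal term.*

*Proof.* For a family $G$ of terms in context, let $\operatorname{Cl}G$ consist of the terms that are $\equiv$ to a finite sum of terms $L[g]$. Here $g\in G$ and $L$ is a list of lets on neutral terms. In the plain case there is exactly one summand. By (L2), $\operatorname{Cl}\operatorname{Cl}G=\operatorname{Cl}G$. Define, with $X$ atomic:

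$$\begin{aligned}
R_X&=\operatorname{Cl}\{\text{neutral terms of type }X\},\qquad R_I=\operatorname{Cl}\{*\},\\
R_{A\otimes B}&=\operatorname{Cl}\{a\otimes b: a\in R_A,\ b\in R_B\},\\
R_{!A}&=\operatorname{Cl}\{[a_1,\dots,a_r\mid a]: a,a_i\in R_A\},\\
R_{A\multimap B}&=\{t: t\,a\in R_B\text{ for all }a\in R_A\}.
\end{aligned}$$

In the last clause $a$ may have any larger unrestricted context and any disjoint linear context. These families are stable under $\equiv$, renaming, and adding unrestricted variables.

*Step 1: $R_A=\operatorname{Cl}R_A$, and $\{\text{neutral terms}\}\subseteq R_A\subseteq\operatorname{Cl}\{\text{values}\}$.*

We use induction on $A$. Atoms are immediate. For $I$, $\otimes$ and $!$, a neutral $n$ is $\equiv\mathsf{let}\ p=n\ \mathsf{in}\ p$, and the variables of $p$ lie in $R$ by induction. The last inclusion follows from induction and (L2).

For $A\multimap B$, closure follows from $(\sum L_i[t_i])\,a\equiv\sum L_i[t_i\,a]$. If $n$ is neutral and $a\in R_A$, write $a\equiv\sum L_i[v_i]$. Then $n\,a\equiv\sum L_i[n\,v_i]\in R_B$.

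If $t\in R_{A\multimap B}$, then $t\,x\in R_B$, so $t\equiv\sum\lambda x.L_i[v_i]$. Call a let of $L_i$ *dependent* if it uses $x$ or a variable bound by an earlier dependent let. Move all other lets outside the $\lambda$ by (L2). What remains satisfies (H).

*Step 2: every formal $\varphi:A\to B$ maps $R_A$ into $R_B$.*

We use induction on $\varphi$. By (L2) and Step 1, at types $I$, $\otimes$ and $!$ it suffices to test the displayed generating terms.

Generators are neutral, so Step 1 covers them. Identities, composites, sums, tensors of maps, the monoidal isomorphisms, evaluation, $m_I$ and $d$ are immediate from the definitions. Currying follows from $\operatorname{cur}(\varphi)(c)\,a\equiv\varphi(c\otimes a)$.

Let $g=[a_1,\dots,a_r\mid a]$ be a generating term. By (L3), (D3) and induction on $r$, the term $\Delta(g)$ is $\equiv$ to a sum of terms $g'\otimes g''$, where $g',g''$ are generating terms of length at most $r$. Induction on $r$ now handles $!\varphi$, $e$, $\varepsilon$ and $\delta$. The base case is (L3), and the steps are (D0), (D1), (D2) and (D4).

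For $m$, induct on the total length of its two arguments. Use (L3), (D6), and the mirror image of (D6), which follows from the symmetry of $m$ and (D0).

Since $x\in R_A$, we conclude that $\varphi(x)\in R_B\subseteq\operatorname{Cl}\{\text{values}\}$. ∎

## 3. Expressions with generic scalars

Sections 3 and 4 are purely syntactic. They apply to sums of simple terms in the plain case too, where we keep $r=0$.

Fix $N\ge1$. For each type take countably many *parameters* $z$ and distinct *names* $c_0,c_1,\dots$. Define typed *expressions*, with no linearity requirement:

$$\begin{array}{ll}
\text{heads}&h::=z\mid c_j\mid h\,b\mid\pi_0\tau\mid\pi_1\tau\mid\pi_2\tau\\
\text{tokens}&\tau::=\langle h,i\rangle\qquad(1\le i\le N)\\
\text{basic expressions}&b::=h\ (\text{of atomic type})\ \mid\ *\ \mid\ b\otimes b'\ \mid\ \lambda z.M\ \mid\ [b_1,\dots,b_r\mid P]\\
\text{monomials}&M::=\tau_1\cdots\tau_q\cdot b\\
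\text{combinations}&P::=M_1+\dots+M_l.
\end{array}$$

In a token $\tau=\langle h,i\rangle$, the number $i$ is its *label*, and $h$ has type $I$, $A\otimes B$ or $!A$. If $h:A\otimes B$, the *projections* $\pi_1\tau$ and $\pi_2\tau$ have types $A$ and $B$. If $h:{!A}$, the projection $\pi_0\tau$ has type $A$. A monomial has the type of its basic part.

Expressions are taken up to renaming bound parameters and up to the order of the $\tau_a$, of the $b_a$ in a bracket, and of the $M_a$. An expression is *open* if it has a free parameter, and *closed* otherwise. We require:

- every token factor of a monomial is open;
- in $\lambda z.M$, every token factor of $M$ contains $z$ free.

Let $\mathcal B_A$ be the countable set of closed basic expressions of type $A$. A closed monomial has no token factors, so closed combinations are the elements of $\mathbb N^{(\mathcal B_A)}$.

The intended meaning is that a head $h:A\otimes B$ is the generic tensor $\sum_i\langle h,i\rangle\cdot\pi_1\langle h,i\rangle\otimes\pi_2\langle h,i\rangle$, with the tokens as scalars. We give closed tokens numerical values. Enumerate them without repetition as $\tau^{(1)},\tau^{(2)},\dots$ and put

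$$\theta(\tau^{(l)})=2^{l!}.$$

**Lemma 2.** *If $F$ is a nonzero integer polynomial in $q$ variables, then $F(2^{l_1!},\dots,2^{l_q!})\ne0$ whenever the $l_a$ are distinct and all sufficiently large.*

*Proof.* There are finitely many orderings, so assume $l_1>\dots>l_q$. Let $D=\deg F$. Suppose another monomial of $F$ first differs from the lexicographically leading one at variable $a$. The value of the leading monomial is then larger by a factor of at least $2^{(l_a-D)(l_a-1)!}$. Hence the leading term eventually dominates. ∎

A *substitution* $\sigma$ assigns names to finitely many parameters, respecting types. Its action commutes with all constructors, except that a token factor that becomes closed is replaced by its numerical value:

$$(\tau_1\cdots\tau_q\cdot b)\sigma=\prod_{\tau_a\sigma\text{ closed}}\theta(\tau_a\sigma)\ \cdot\prod_{\tau_a\sigma\text{ open}}\tau_a\sigma\ \cdot\ b\sigma .$$

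This is a positive integer multiple of a monomial. In $\lambda z.M$, with $z\notin\operatorname{dom}\sigma$, all token factors of $M$ remain open. Thus $(\lambda z.M)\sigma=\lambda z.M\sigma$ is again basic.

All coefficients are positive, so nothing cancels. A simultaneous induction shows that the action is well defined and has these properties:

- The free parameters of $E\sigma$ are exactly those of $E$ outside $\operatorname{dom}\sigma$.
- $E\sigma=E$ if no parameter of $\operatorname{dom}\sigma$ is free in $E$.
- $(E\sigma)\sigma'=E(\sigma\cup\sigma')$ when the domains are disjoint.
- Substitution does not increase the height of the syntax tree, where each monomial or combination counts as a single node.

**Lemma 3.** *Let $E\ne E'$ be two heads, tokens, basic expressions or combinations, and let $z$ be a parameter. Then $E[c_j/z]\ne E'[c_j/z]$ for all sufficiently large $j$.*

*Proof.* Write $\sigma_j=[c_j/z]$ and induct on the larger height. The cases of parameters and names are clear, and different compound constructors stay different.

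By induction, $\sigma_j$ is eventually injective on any finite set of lower expressions of the four listed sorts. It therefore eventually separates distinct tuples or multisets of them. This settles every case in which no token factor at the top is evaluated, including abstractions.

It remains to treat combinations $P\ne P'$. Let $\tau_1,\dots,\tau_q$ be the distinct token factors of their monomials whose only free parameter is $z$. Write

$$P-P'=\sum_M F_M(\tau_1,\dots,\tau_q)\,M,$$

where the $M$ are distinct monomials with none of these factors, and the integer polynomials $F_M$ are not all zero. By induction, for large $j$ the $M\sigma_j$ are distinct monomials and the $\tau_a\sigma_j$ are distinct closed tokens.

Moreover, $\tau_a\sigma_j$ eventually differs from any given closed token $\tau$. This is automatic if $\tau$ is higher than $\tau_a$. Otherwise it is the induction hypothesis for $\tau_a\ne\tau$. So the position of $\tau_a\sigma_j$ in our enumeration tends to infinity.

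Choose $M$ with $F_M\ne0$. The coefficient of $M\sigma_j$ in $P\sigma_j-P'\sigma_j$ is $F_M(\theta(\tau_1\sigma_j),\dots,\theta(\tau_q\sigma_j))$. By Lemma 2 it is eventually nonzero. ∎

## 4. A normal term is determined by its expression

An *environment* $\rho$ assigns an open head of the same type to each variable in scope and each generator. For a pattern $p$ and a token $\tau$, define the extension $\rho[p\mapsto\tau]$ as follows. If $p=x\otimes y$, it sends $x,y$ to $\pi_1\tau,\pi_2\tau$. If $p={!x}$, it sends $x$ to $\pi_0\tau$. If $p=*$, it equals $\rho$.

A *surface* let of a neutral term, value or simple term is one that is not inside the part $T$ of a bracket $[\dots\mid T]$. A *labelling* $\ell$ assigns a label in $\{1,\dots,N\}$ to each surface let. Define the following translation, restricting $\ell$ to subterms:

$$\begin{aligned}
x^{\rho,\ell}&=\rho(x),\qquad f^{\rho,\ell}=\rho(f),\qquad (n\,v)^{\rho,\ell}=n^{\rho,\ell}\,v^{\rho,\ell},\\
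*^{\rho,\ell}&=*,\qquad (v\otimes v')^{\rho,\ell}=v^{\rho,\ell}\otimes v'^{\rho,\ell},\\
(\lambda x.s)^{\rho,\ell}&=\lambda z.\,s^{\rho[x\mapsto z],\ell}\qquad(z\text{ fresh}),\\
[v_1,\dots,v_r\mid T]^{\rho,\ell}&=[v_1^{\rho,\ell},\dots,v_r^{\rho,\ell}\mid T^\rho],\\
(\mathsf{let}\ p=n\ \mathsf{in}\ s)^{\rho,\ell}&=\tau\cdot s^{\rho[p\mapsto\tau],\ell},\qquad\tau=\langle n^{\rho,\ell},i\rangle,\quad i\text{ the label of this let},\\
(s_1+\dots+s_l)^\rho&=\sum_a\sum_\ell s_a^{\rho,\ell}.
\end{aligned}$$

If a variable or generator occurs free in a term, the free parameters of its $\rho$-value are free in the translation. Hence all the tokens produced are open. By (H), the token factors directly under $\lambda z$ contain $z$. So the translation produces legitimate expressions.

Let $\Lambda\subseteq\{1,\dots,N\}$. Call $\rho$ *$\Lambda$-separated* if it is injective and each of its values is either a parameter or a projection of a token with label in $\Lambda$. Call a labelling *$\Lambda$-fresh* if it is injective and avoids $\Lambda$.

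Let $w(t)$ be the total number of lets in a neutral term, value or simple term $t$. For a normal term $T$, let $w(T)$ be the maximum over its summands, or $0$ if there are none.

**Lemma 4.** *Let $\rho$ be $\Lambda$-separated, and consider terms with $w\le N-|\Lambda|$.*

*(a) Let $t,t'$ be both neutral, both values or both simple, and let $\ell,\ell'$ be $\Lambda$-fresh. If $t^{\rho,\ell}=t'^{\rho,\ell'}$, then $t\sim t'$.*

*(b) If $T^\rho=T'^\rho$, then $T\sim T'$.*

*Proof.* We use simultaneous induction on the larger size, counting each inclusion of one syntactic class in the next as a constructor.

(a) Variables and generators translate injectively to parameters or projections, while applications translate to applications. This settles neutral terms by induction. Values follow componentwise. For abstractions, $\rho[x\mapsto z]$ is still $\Lambda$-separated. For brackets, match the two multisets of translated $v_a$ and apply (b) to the last component.

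Now let $t$ be simple, with initial lets $p_a=n_a$, corresponding tokens $\tau_a$, and final value $v$. Use primes for $t'$. The $\tau_a$ have distinct labels, and the two monomials have the same token factors. So there is a bijection $a\mapsto a'$ with $\tau_a=\tau'_{a'}$. Rename bound variables so that $p'_{a'}=p_a$.

Both lists of lets then produce the same extended environment $\hat\rho$. Let $\hat\Lambda$ be $\Lambda$ together with the labels of the $\tau_a$. These labels are distinct and lie outside $\Lambda$, so $\hat\rho$ is $\hat\Lambda$-separated.

The labellings restricted to $n_a,n'_{a'},v,v'$ are $\hat\Lambda$-fresh, and these terms satisfy $w\le N-|\hat\Lambda|$. A translation depends only on the values of the environment at free variables and generators. Therefore

$$n_a^{\hat\rho,\ell}=(n'_{a'})^{\hat\rho,\ell'},\qquad v^{\hat\rho,\ell}=v'^{\hat\rho,\ell'}.$$

By induction, $n_a\sim n'_{a'}$ and $v\sim v'$.

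Thus, up to $\sim$ on components, $t$ and $t'$ list the same lets in two orders. Both orders bind each variable before it is used, so both are linear extensions of the dependency order. Any two linear extensions of a finite partial order are connected by exchanges of adjacent incomparable elements. Hence $t\sim t'$.

(b) For an expression $E$, let $\operatorname{lab}(E)$ be the multiset of labels of the token occurrences that lie neither inside a projection nor inside the part $P$ of a bracket. Every value of $\rho$, and of its extensions, has empty $\operatorname{lab}$. Therefore $\operatorname{lab}(s^{\rho,\ell})$ is exactly the multiset of values of $\ell$. In particular, the monomial $s^{\rho,\ell}$ determines whether $\ell$ is $\Lambda$-fresh.

Partition the summands of $T$ and $T'$ into $\sim$-classes. For a class $S$, let $\mathcal M_S$ be the set of monomials $s^{\rho,\ell}$ with $s\in S$ and $\ell$ fresh. By (a), these sets are pairwise disjoint. By the preceding paragraph, no non-fresh labelling produces a member of any of them.

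All members of $S$ have the same number $u\le N-|\Lambda|$ of surface lets. If $\mu$ summands of $T$ lie in $S$, the coefficients of $T^\rho$ on $\mathcal M_S$ add up to

$$\mu\cdot\frac{(N-|\Lambda|)!}{(N-|\Lambda|-u)!}.$$

The same count applies to $T'$. So each class has the same multiplicity in $T$ and in $T'$. ∎

## 5. Reading the expression off the denotation

Let $\mathcal C$ be rich, with atoms interpreted by large objects. In the differential case, assume that it has a deriving transformation.

We use (E) in the following form.

> **(E′)** Let $\xi_j:Y\to I$, for $j\in J$, be countably many morphisms. Let $(a_b)_{b\in\mathcal B}$ be a countable independent family in $\mathbb Q^J$. There is a morphism $Y\to I^{(\mathcal B)}$ sending a point $y$ to $\sum q_bb$ whenever $(\xi_j(y))_j$ is the finite rational combination $\sum q_ba_b$.

To obtain it, embed $J$ in $\mathbb N$, pad with zeros, and compose $(\xi_j):Y\to I^{\mathbb N}$ with the morphism given by (E).

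**Lemma 5.** *Let $V=I^{(\mathcal B_A)}$. There is a morphism $\chi_A:{!V}\to I^{(\mathcal B_{!A})}$ with the following property. For $b_a\in\mathcal B_A$ and $P\in\mathbb N^{(\mathcal B_A)}$, it sends the point $[b_1,\dots,b_r\mid P]$ of $!V$ to the basic expression with the same notation.*

*Proof.* Convolution makes $\operatorname{Hom}(!V,I)$ a commutative $\mathbb Q$-algebra. Let $F\mapsto\widehat F$ be the algebra map from $\mathbb Q[y_b:b\in\mathcal B_A]$ that sends $y_b$ to the $b$-th coordinate of $\varepsilon:{!V}\to V$.

By (L3), $\widehat F(!P)=F(P)$. In the differential case we also have the equality of morphisms

$$\widehat F\circ d(-,b)=\widehat{\partial F/\partial y_b}.$$

This holds for constants by (D1) and for variables by (D2), and it passes to products by (D3). Hence

$$\widehat F([b_1,\dots,b_r\mid P])=\frac{\partial^rF}{\partial y_{b_1}\cdots\partial y_{b_r}}(P).$$

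As functions of $F$, the right-hand sides are linearly independent for distinct basic expressions. Indeed, finitely many of them involve only finitely many coordinates. Over $\mathbb Q$, the Chinese remainder theorem lets us prescribe finitely many partial derivatives of a polynomial at finitely many points.

Now apply (E′) to the countable family of morphisms $\widehat F$. ∎

### Reflection and read-back

By recursion on $A$, we define a point ${\uparrow}h$ of $[\![A]\!]$ for each closed head $h:A$, and a morphism

$${\downarrow_A}:[\![A]\!]\to I^{(\mathcal B_A)}.$$

Write $\tau_i=\langle h,i\rangle$. All sums below run over $1\le i\le N$.

- **Atoms.** Present $I^{(\mathcal B_X)}$ as a retract of $[\![X]\!]$. Let ${\uparrow}$ be the section and ${\downarrow}$ the retraction.
- **Unit.** Put ${\uparrow}h=\sum_i\theta(\tau_i)$ and ${\downarrow}=1_I$.
- **Tensor.** Put ${\uparrow}h=\sum_i\theta(\tau_i)\,({\uparrow}\pi_1\tau_i)\otimes({\uparrow}\pi_2\tau_i)$ and ${\downarrow}={\downarrow_A}\otimes{\downarrow_B}$. Here we use that $\otimes$ preserves coproducts.
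- **Exponential.** Put ${\uparrow}h=\sum_i\theta(\tau_i)\,{!({\uparrow}\pi_0\tau_i)}$ and ${\downarrow}=\chi_A\circ{!({\downarrow_A})}$.
- **Implication.** For $h:A\multimap B$, let ${\uparrow}h$ be the name of the composite $[\![A]\!]\to I^{(\mathcal B_A)}\to[\![B]\!]$. The first map is ${\downarrow_A}$, and the second sends $b$ to ${\uparrow}(h\,b)$.

It remains to define ${\downarrow_{A\multimap B}}$. To each $\lambda z.M\in\mathcal B_{A\multimap B}$ associate the sequence $(M[c_j/z])_j$, viewed in $\mathbb Q^{\mathbb N\times\mathcal B_B}$.

These sequences are linearly independent. Otherwise, clearing denominators and separating signs would give combinations $P\ne P'$ with $P[c_j/z]=P'[c_j/z]$ for all $j$, contradicting Lemma 3.

For each $(j,b)$, take the functional on $[\![A\multimap B]\!]$ that evaluates at ${\uparrow}c_j$, applies ${\downarrow_B}$, and extracts the $b$-th coordinate. Then (E′) gives a morphism ${\downarrow_{A\multimap B}}$ such that, for every point $g$ and every finite family of $\lambda z.M_a\in\mathcal B_{A\multimap B}$,

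$${\downarrow_B}\big(g({\uparrow}c_j)\big)=\sum_aM_a[c_j/z]\ \text{ for all }j\quad\Longrightarrow\quad{\downarrow}g=\sum_a\lambda z.M_a.\tag{1}$$

### Evaluation

A *valuation* $\eta$ assigns points to variables and generators. To evaluate a term $t$, interpret the generators by $\eta$. Then supply $!(\eta(x))$ for each unrestricted variable $x$, and $\eta(y)$ for each linear variable $y$. Call the resulting point $t(\eta)$.

By (L3), the points $!a$ are duplicated by $\Delta$ and erased by $e$. Evaluation therefore commutes with application, $\otimes$, $!$, $d$ and sums. It satisfies $x(\eta)=\eta(x)$ and $(\lambda x.t)(\eta)(a)=t(\eta,x\mapsto a)$. By bilinearity, if the $\eta_i$ are valuations of the variables of $p$ and $q_i\in\mathbb Q$, then

$$t(\eta)=\sum_iq_i\,p(\eta_i)\quad\Longrightarrow\quad(\mathsf{let}\ p=t\ \mathsf{in}\ u)(\eta)=\sum_iq_i\,u(\eta,\eta_i).\tag{2}$$

**Lemma 6.** *Let $\rho$ be any environment, and let $\sigma$ assign names to all its free parameters. Put $\eta(x)={\uparrow}(\rho(x)\sigma)$, and likewise for generators. For neutral $n$, values or simple terms $t$, and normal $T$,*

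$$n(\eta)=\sum_\ell{\uparrow}(n^{\rho,\ell}\sigma),\qquad{\downarrow}\,t(\eta)=\sum_\ell t^{\rho,\ell}\sigma,\qquad{\downarrow}\,T(\eta)=T^\rho\sigma.$$

*Proof.* We induct on the term, for all $\rho$ and $\sigma$ at once.

Variables, generators, $*$, tensors and sums are immediate. Atomic values use ${\downarrow}{\uparrow}h=h$.

For an application, induction and the definition of ${\uparrow}$ at implication types give

$$(n\,v)(\eta)=\sum_{\ell,\ell'}{\uparrow}\big((n^{\rho,\ell}\sigma)(v^{\rho,\ell'}\sigma)\big).$$

The pairs $(\ell,\ell')$ are exactly the labellings of $n\,v$.

For a bracket, (L3) and (D0) show that $!({\downarrow_A})$ sends its value to

$$[{\downarrow}v_1(\eta),\dots,{\downarrow}v_r(\eta)\mid{\downarrow}T(\eta)].$$

Apply induction, expand multilinearly in the first $r$ arguments, and use Lemma 5.

For $\mathsf{let}\ p=n\ \mathsf{in}\ s$, put $\tau_{\ell,i}=\langle n^{\rho,\ell},i\rangle$. Induction and the definition of ${\uparrow}$ give

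$$n(\eta)=\sum_{\ell,i}\theta(\tau_{\ell,i}\sigma)\,p(\eta_{\ell,i}),$$

where $(\eta,\eta_{\ell,i})$ is the valuation associated with $\rho[p\mapsto\tau_{\ell,i}]$ and $\sigma$. By (2) and induction, the read-back of the whole term is

$$\sum_{\ell,i,\ell'}\theta(\tau_{\ell,i}\sigma)\,\big(s^{\rho[p\mapsto\tau_{\ell,i}],\ell'}\sigma\big)=\sum_{\ell,i,\ell'}\big(\tau_{\ell,i}\cdot s^{\rho[p\mapsto\tau_{\ell,i}],\ell'}\big)\sigma,$$

as required.

For $\lambda x.s$, choose $z$ fresh for $\rho$ and $\sigma$, and put $M_\ell=s^{\rho[x\mapsto z],\ell}$. Apply induction with $\rho[x\mapsto z]$ and $\sigma\cup[c_j/z]$. For every $j$ this gives

$${\downarrow}\big((\lambda x.s)(\eta)({\uparrow}c_j)\big)=\sum_\ell(M_\ell\sigma)[c_j/z].$$

By (1), the read-back of $(\lambda x.s)(\eta)$ is $\sum_\ell\lambda z.M_\ell\sigma$. ∎

## 6. Proofs of Theorem A and Corollary D

**Parts 1 and 2, without biproducts.** Suppose $\varphi$ and $\psi$ agree in $\mathcal C$ for every interpretation of the generators. By Proposition 1, $\varphi(x)\equiv T$ and $\psi(x)\equiv T'$ with $T,T'$ normal. Then $T(\eta)=T'(\eta)$ for every valuation $\eta$.

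Take $N\ge\max(1,w(T),w(T'))$. Let $\rho$ send $x$ and the generators to distinct parameters, so that $\rho$ is $\varnothing$-separated. By Lemma 6, $T^\rho\sigma=T'^\rho\sigma$ for every substitution $\sigma$ of names for these parameters.

If $T^\rho\ne T'^\rho$, applying Lemma 3 to one parameter at a time would produce a $\sigma$ that separates them. So $T^\rho=T'^\rho$. Lemma 4 gives $T\sim T'$, and hence $\varphi(x)\equiv\psi(x)$.

**Biproducts.** In the differential case, add types $A\oplus B$ and $0$, and maps $\mathrm{in}_i,\mathrm{pr}_i$. Extend the constructions as follows.

- In §2, add neutral terms $\mathrm{pr}_i(n)$ and values $\mathrm{in}_i(v)$. Put $R_{A_1\oplus A_2}=\operatorname{Cl}\{\mathrm{in}_i(a):a\in R_{A_i}\}$ and $R_0=\operatorname{Cl}\varnothing$. Step 1 uses $n\equiv\sum_i\mathrm{in}_i(\mathrm{pr}_i(n))$, and $n\equiv0$ at type $0$. Step 2 uses that $\mathrm{pr}_i\circ\mathrm{in}_j$ is the identity or zero.
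- In §§3–4, add heads $\mathrm{pr}_ih$ and basic expressions $\mathrm{in}_ib$. These are ordinary unary constructors, distinct from projections of tokens. Substitution and translation commute with them, and $\operatorname{lab}$ passes through them. The new cases of Lemmas 3 and 4 follow at once by induction.
- In §5, put ${\uparrow}h=\sum_i\mathrm{in}_i({\uparrow}\mathrm{pr}_ih)$ and ${\downarrow}={\downarrow_{A_1}}\oplus{\downarrow_{A_2}}$. At type $0$, both are zero. The new cases of Lemma 6 follow from $\mathrm{pr}_i({\uparrow}h)={\uparrow}(\mathrm{pr}_ih)$ and ${\downarrow}\circ\mathrm{in}_i=\mathrm{in}_i\circ{\downarrow}$.

The argument above now applies unchanged.

**Part 3.** Write $\varphi_i(x)\equiv s_i$. The $s_i$ are simple and pairwise inequivalent under $\sim$. Take $N\ge1$ with $N\ge w(s_i)$ for all $i$, and choose $\rho$ as above. Lemma 6 gives $\sum_i\kappa_i\,s_i^\rho\sigma=0$ for every $\sigma$ as above.

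Suppose some $\kappa_i\ne0$. Apply, coordinatewise, a $\mathbb Q$-linear functional $\operatorname{End}(I)\to\mathbb Q$ that does not kill it. Clear denominators and separate signs. This gives sums $T,T'$ of copies of the $s_i$, not both empty and with no $s_i$ in common, such that $T^\rho\sigma=T'^\rho\sigma$ for all $\sigma$. Lemmas 3 and 4 force $T\sim T'$, a contradiction. ∎

**Proof of Corollary D.** Complex vector spaces with the cofree cocommutative coalgebra form a Lafont category with a deriving transformation [7]. This category is rich, so Theorem A(1) gives the second assertion.

For the first, the proof above shows that $\varphi(x)\equiv\psi(x)$ if and only if their normal forms satisfy $T\sim T'$. Proposition 1 derives $\varphi(x)\equiv T$ from a recursively enumerable set of sound laws, so a normal form can be found by enumeration. Each $\sim$-class is finite up to renaming, so $\sim$ is decidable. ∎

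## 7. Hopf algebras and sharpness

### Proof of Theorem B

We use Lemay's theorem [13, Theorem 6.9]: the algebras of a MELL lifting monad form a linear category, and the forgetful functor preserves the structure strictly.

*Characteristic zero.* The category $\mathrm{Mod}(H)$ is rich, so Theorem A applies to it. Given a MELL lifting monad, interpret each atom by the product of countably many copies of the unit algebra. The forgetful functor creates products, so the underlying module is the trivial module $k^{\mathbb N}$, which is large. The composite interpretation in $\mathrm{Mod}(H)$ is faithful by Theorem A. Hence so is the interpretation in algebras.

*Characteristic $p$.* Take unrestricted variables $u:X\otimes X$ and $g:(X\otimes X)\multimap I$. For a permutation $\gamma$ of $\{1,\dots,p\}$, define

$$t_\gamma=\big(\mathsf{let}\ x_i\otimes y_i=u\ \mathsf{in}\big)_{i=1}^p\ \big(\mathsf{let}\ *=g(x_i\otimes y_{\gamma(i)})\ \mathsf{in}\big)_{i=1}^p\ *.$$

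Let $\gamma$ be a $p$-cycle. We claim that $t_\gamma$ and $t_{\mathrm{id}}$ agree in $\mathrm{Mod}(H)$, for every exponential and every $X$.

Their common domain is a cocommutative $k$-coalgebra, hence a union of finite-dimensional subcoalgebras $C$. On such a $C$, the map denoted by $u$ takes values in $W\otimes W$ for some finite-dimensional subspace $W\subseteq X$. Choose a basis of $W$. The coordinates of $u$, and the values of $g$ on basis tensors, form matrices $U$ and $G$ over the commutative $k$-algebra $C^*$.

Put $Z=U^{\mathsf T}G$. The two terms restrict on $C$ to $\operatorname{tr}(Z^p)$ and $(\operatorname{tr}Z)^p$. These are equal. In the expansion of $\operatorname{tr}(Z^p)$, the nonconstant index sequences fall into cyclic orbits of size $p$, leaving $\sum_aZ_{aa}^p=(\sum_aZ_{aa})^p$.

The forgetful functor is faithful and strict, so the equation also holds for the algebras of any MELL lifting monad.

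In $\mathrm{Vect}_{\mathbb Q}$, however, choose a valuation for which $Z$ is the $2\times2$ identity matrix. The two terms evaluate to $2$ and $2^p$. They are therefore distinct in the free linear category. ∎

### Proof of Theorem C

For each connective we give an equation that holds in every linear category with finite biproducts but fails in some other model.

Two of the countermodels use the following standard fact. The algebras of a commutative algebraic theory form a complete and cocomplete symmetric monoidal closed category, and the free functor from sets is strong monoidal [12, 14]. The induced comonad is therefore an exponential [2].

**Terminal or initial object.** Let $E$ be $\top$ or $0\multimap I$, respectively. With biproducts, $X\otimes X\otimes E$ is a zero object, so exchanging the two copies of $X$ is the identity. This fails in sets, with the identity exponential.

**Binary products.** Take linear variables $h,h':(I\times I)\multimap I$ and $z:(I\times I)\times(I\times I)$, with components $z_{ij}$. Consider

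$$h\big\langle h'\langle z_{11},z_{12}\rangle,\ h'\langle z_{21},z_{22}\rangle\big\rangle\qquad\text{and}\qquad h'\big\langle h\langle z_{11},z_{21}\rangle,\ h\langle z_{12},z_{22}\rangle\big\rangle.$$

With biproducts, both are the trilinear form $\sum h_ih'_jz_{ij}$. In pointed sets, $I=\{0,1\}$ with base point $0$. Take $h=\wedge$, $h'=\vee$, and $z$ the identity matrix. The two values are $1$ and $0$.

**Binary coproducts.** Take unrestricted variables $b:I+I$ and $x,y,z:X$. Write $st$ for the case distinction on $b$ with branches $s$ and $t$, and put

$$t(x,y)=\big((z(zx))z\big)\big(z((yz)z)\big).$$

With biproducts, $st=\beta_1s+\beta_2t$, where the components $\beta_1,\beta_2$ of $b$ commute under convolution. Both $x$ and $y$ have coefficient $\beta_1^2\beta_2^2$. Hence $t(x,y)=t(y,x)$.

Now take the commutative theory of medial groupoids [11], with one binary operation and the law $(ab)(cd)=(ac)(bd)$. The coproduct $I+I$ is free on two generators. If $b$ is their product, case distinction is the groupoid operation.

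Let $X$ be free on $x,y,z$. The medial law applies to the word $t(x,y)$ only at its root, where it exchanges two occurrences of $z$. So this word is alone in its equivalence class, and $t(x,y)\ne t(y,x)$. ∎

## References

1. A. Barber, *Dual intuitionistic linear logic*, report ECS-LFCS-96-347, 1996; and *Linear type theories, semantics and action calculi*, PhD thesis, Edinburgh, 1997.
2. P. N. Benton, *A mixed linear and non-linear logic: proofs, terms and models*, CSL 1994.
3. U. Berger and H. Schwichtenberg, *An inverse of the evaluation functional for typed λ-calculus*, LICS 1991.
4. R. Blute, J. R. B. Cockett, J.-S. P. Lemay and R. A. G. Seely, *Differential categories revisited*, Appl. Categ. Structures 28 (2020).
5. R. Blute and P. Scott, *Linear Läuchli semantics*, Ann. Pure Appl. Logic 77 (1996).
6. D. de Carvalho, *Taylor expansion in linear logic is invertible*, Log. Methods Comput. Sci. 14(4:21) (2018).
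7. J. Clift and D. Murfet, *Cofree coalgebras and differential linear logic*, arXiv:1701.01285.
8. J. Clift and D. Murfet, *Encodings of Turing machines in linear logic*, arXiv:1805.10770.
9. H. Friedman, *Equality between functionals*, Lecture Notes in Math. 453 (1975).
10. M. Hasegawa, M. Hofmann and G. Plotkin, *Finite dimensional vector spaces are complete for traced symmetric monoidal categories*, LNCS 4800 (2008).
11. J. Ježek and T. Kepka, *Medial groupoids*, Rozpravy ČSAV 93 (1983).
12. A. Kock, *Closed categories generated by commutative monads*, J. Austral. Math. Soc. 12 (1971).
13. J.-S. P. Lemay, *Lifting coalgebra modalities and MELL model structure to Eilenberg–Moore categories*, Log. Methods Comput. Sci. 15(4:8) (2019).
14. F. E. J. Linton, *Autonomous equational categories*, J. Math. Mech. 15 (1966).
15. Y. Ohta and M. Hasegawa, *A terminating and confluent linear lambda calculus*, RTA 2006.
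16. S. Soloviev, *Proof of a conjecture of S. Mac Lane*, Ann. Pure Appl. Logic 90 (1997).
17. W. W. Tait, *Intensional interpretations of functionals of finite type I*, J. Symbolic Logic 32 (1967).
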